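\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Risk}{\mathsf{Risk}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

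\title{Minimax Rates for Bandable Covariance Matrices\\ under Differential Privacy: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Li determined the minimax rates for estimating a bandable covariance matrix under
$\rho$-zero-concentrated differential privacy. Their result covers the pointwise-decay class
$\cH_\alpha$, the row-tail class $\cG_\alpha$ and the separated-block class $\cF_\alpha$, under
both operator and Frobenius losses. This paper gives a short, self-contained proof of all six
rates under the same assumptions.

For the upper bounds, we replace their greedy, profile and peeling procedures by one estimator.
It fits sums of covariances over rectangles by an explicit multiplicative weights rule, and it is
optimal over $\cG_\alpha$ for both losses at once, up to logarithmic factors. All lower bounds,
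including the non-private terms, come from one Gaussian regression model and one integration by
parts. The prior is a Gaussian vector projected onto a cube or an operator norm ball.
\end{abstract}

\section{Introduction}

Covariance matrices are often estimated from records that must remain confidential, and
differential privacy \cite{DMNS} makes this requirement precise. In high dimensions, accurate
estimation also needs structure. For ordered variables, the usual assumption is that the matrix is
\emph{bandable}: covariances decay with the distance from the diagonal \cite{BL,CZZ}. The question
is then how much accuracy privacy costs, and how this cost depends on the form of the decay.

We use the following notion of privacy \cite{DR16,BS}. A randomized algorithm $\mathsf A$ is
\emph{$\rho$-zCDP} if $D_\nu(\mathsf A(\mathbf X)\,\|\,\mathsf A(\mathbf X'))\le\rho\nu$ for every
$\nu>1$ and all datasets $\mathbf X,\mathbf X'$ that differ in one record. Here $D_\nu$ is the
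R\'enyi divergence of order $\nu$.

Cai and Li \cite{CL} answered the question under this constraint for three classes and two losses.
Their main result, stated as Theorems~2.5--2.7 of \cite{CL}, shows that privacy separates classes
whose non-private rates agree. Their proof treats the cases by several different constructions.
In this paper we prove the same result with far fewer.

\subsection{Main Contribution}

Table~\ref{tab} compares the two proofs. The reduction rests on two observations.

\begin{table}[h]
\centering\small
\caption{Ingredients of the two proofs.}\label{tab}
\begin{tabular}{@{}p{0.17\textwidth}p{0.43\textwidth}p{0.33\textwidth}@{}}
\hline
 & Cai and Li \cite{CL} & This paper\\ \hline
Near the diagonal & Blockwise tridiagonal estimator & The same estimator\\[2pt]
Away from the diagonal & Greedy, profile and peeling releases, run block by block at each scale
 & One fit of the whole matrix, for both losses\\[2pt]
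Fitting rule & Nets of sparse vectors; Bregman projections onto a lifted row--column polytope
 & Indicator vectors; a closed formula for each row\\[2pt]
Lower bound tools & Van Trees inequality; a smoothly truncated matrix prior; non-private bounds
 from \cite{CZZ} & Stein's identity\\[2pt]
Hard families & Three & One, restricted to a cube or a ball\\ \hline
\end{tabular}
\end{table}

The first observation is that both losses are controlled, up to logarithms, by sums of the error
over rectangles $S\times T$ whose distance from the diagonal exceeds their size. Frobenius loss
needs only the rectangles with one row. By symmetry we may take $|S|\le|T|$, and then the fitting
step needs only the $\ell^1$ bound on rows. Column constraints disappear, and the update becomes
explicit.

The second observation is that the prior need not have a density. Projection onto a convex set is
$1$-Lipschitz, which is all that Gaussian integration by parts requires. If we also parametrize
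the covariance by regression coefficients, the Fisher information is exactly the identity.

We use no result of \cite{CL}. The only facts quoted are the textbook ones in
Section~\ref{sec:mech} and Appendix~\ref{app:aux}.

\subsection{Related Work}

The closest work is \cite{CL}, which to our knowledge contains the only previous proof. The rates
and the blockwise tridiagonal estimator are due to Cai and Li. Our second estimator is a simplified
form of their profile procedure, which already combines private selection of rank-one tests,
entropic updates and a final feasibility step. We also reuse their repeated-column perturbations
and their $\chi^2$ comparison of neighboring samples. The dyadic partition goes back to Cai and
Yuan \cite{CY}, and the non-private rates to Cai, Zhang and Zhou \cite{CZZ}.

Private multiplicative weights was introduced by Hardt and Rothblum \cite{HR}. It was combined
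with the exponential mechanism in \cite{HLM} and applied to sums over rectangles (cut queries) in
\cite{GRU}. The signed update that we use, and its potential argument, are classical \cite{KW,FS}.
The comparison between operator norm and rectangle sums is due to Bollob\'as and Nikiforov
\cite{BN}; see also \cite{BiLi}.

Our lower bound belongs to the line of fingerprinting and score attacks \cite{BUV,CWZ}. Narayanan
\cite{Nar} and Portella and Harvey \cite{PH} applied these methods to unstructured covariance
matrices, the latter through an identity of Stein type. Recent work on private estimation of
exactly sparse covariance matrices \cite{KPST,Zh} concerns a different class.

\subsection{Organization}

Section~\ref{sec:model} states the model and the results. Section~\ref{sec:upper} defines the
estimators, and Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:disc} comments on
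scope. Complete proofs are in Appendices~\ref{app:tri}--\ref{app:aux}.

\subsection{Notation}

We write $|\cdot|$ for Euclidean norm or cardinality, $\norm{\cdot}$ and $\norm{\cdot}_F$ for the
operator and Frobenius norms, and $\ip AB=\Tr(A^\top B)$. For $B\subseteq[d]^2$, the matrix $A[B]$
agrees with $A$ on $B$ and is zero elsewhere. For nonempty $S,T\subseteq[d]$, put
$\dist(S,T)=\min_{i\in S,j\in T}|i-j|$ and
\[
 H_{S,T}=\frac{\mathbf 1_S\mathbf 1_T^\top}{\sqrt{|S||T|}} .
\]
Let $\chi_b$ be the projection onto the centered Euclidean ball of radius $b$. The norm
$\norm{X}_{\psi_2}$ is the least $t$ such that $\E\exp((u^\top X)^2/t^2)\le2$ for all unit vectors
$u$. Constants in $\lesssim$ and $\asymp$ depend only on $\alpha,K,M_0,M$ and on the constants in
the assumptions.

\section{Model, Covariance Classes and Results}\label{sec:model}

\subsection{Statistical model}

We observe independent copies $X_1,\dots,X_n$ of $X\in\R^d$, whose covariance is $\Sigma$, and we
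assume
\begin{equation}\label{eq:model}
 \norm{X-\E X}_{\psi_2}\le K,\qquad 0\preceq\Sigma\preceq M_0I .
\end{equation}
The asymptotic regime is that of \cite{CL}:
\[
 d\gtrsim\log n,\qquad 0<\rho\lesssim1,\qquad x:=\frac{d}{\rho n^2}=o(1).
\]
We may therefore assume $x\le1$ and $n,d\ge4$. Put $\Lambda=\log n$. Since $d\lesssim n^2$, we have
$\log d\lesssim\Lambda$.

We take $\E X=0$ throughout. For upper bounds this loses nothing, because an estimator can be
applied to the vectors $(X_{2i}-X_{2i-1})/\sqrt2$. This preserves $\Sigma$ and privacy, and changes
$n$ and $K$ by constant factors.

\subsection{Three covariance classes}

Fix $\alpha,K,M_0,M>0$. Each class consists of the matrices $0\preceq\Sigma\preceq M_0I$ that
satisfy one further condition:
\begin{align*}
 \cH_\alpha:&\quad |\Sigma_{ij}|\le M|i-j|^{-\alpha-1} &&\text{for all } i\ne j;\\
 \cG_\alpha:&\quad \textstyle\sum_{j:|i-j|>k}|\Sigma_{ij}|\le Mk^{-\alpha}
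   &&\text{for all } i\in[d],\ k\ge1;\\
 \cF_\alpha:&\quad \norm{\Sigma[I\times J]}\le Mk^{-\alpha}
   &&\text{for all } k\ge1 \text{ and } I,J\subseteq[d] \text{ with } \min J-\max I\ge k .
\end{align*}
Summing the tail shows that $\cH_\alpha$ with radius $M$ lies in $\cG_\alpha$ with radius
$C_\alpha M$. Upper bounds therefore pass from $\cG_\alpha$ to $\cH_\alpha$, and lower bounds pass
in the other direction.

\subsection{Results overview}

For a class $\cJ$, define
\[
 \Risk_{\op}(\cJ)=\inf_{\hat\Sigma}\sup_P\E_P\norm{\hat\Sigma-\Sigma}^2,\qquad
 \Risk_F(\cJ)=\inf_{\hat\Sigma}\sup_P\frac1d\,\E_P\norm{\hat\Sigma-\Sigma}_F^2 .
\]
The infimum is over $\rho$-zCDP estimators, and the supremum is over laws that satisfy
\eqref{eq:model} with $\Sigma\in\cJ$. Clearly $\Risk_F\le\Risk_{\op}$. The rates are
\begin{gather*}
 \cR_\beta=\Bigl(n^{-\frac{\beta}{\beta+1}}\wedge\frac dn\Bigr)
   +\Bigl(x^{\frac{\beta}{\beta+2}}\wedge xd^2\Bigr),\qquad
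 \cR_{\op}=\Bigl(n^{-\frac{2\alpha}{2\alpha+1}}\wedge\frac dn\Bigr)+\cQ,\\
 \cQ=\max_{1\le r\le k\le d/4}\ \min\Bigl(\frac{k^{-2\alpha}}r,\;xkr\Bigr),
\end{gather*}
where $r$ and $k$ are integers. The next three theorems are Theorems~2.5--2.7 of \cite{CL}, with
the powers of the logarithm made explicit.

\begin{theorem}[Both losses; $\cF_\alpha$]\label{thm:F}
If $\rho n^2/d\gtrsim(\log d)^{2(\alpha+1)}$, then
$\Risk_{\op}(\cF_\alpha)\asymp\Risk_F(\cF_\alpha)\asymp\cR_{2\alpha}$.
\end{theorem}

\begin{theorem}[Operator loss; $\cG_\alpha$, $\cH_\alpha$]\label{thm:op}
For $\cJ\in\{\cG_\alpha,\cH_\alpha\}$, we have
$\cR_{\op}\lesssim\Risk_{\op}(\cJ)\lesssim\Lambda^9\cR_{\op}$.
\end{theorem}

\begin{theorem}[Frobenius loss; $\cG_\alpha$, $\cH_\alpha$]\label{thm:frob}
We have $\cR_{2\alpha+1}\lesssim\Risk_F(\cG_\alpha)\lesssim\Lambda^8\cR_{2\alpha+1}$ and
$\Risk_F(\cH_\alpha)\asymp\cR_{2\alpha+1}$.
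\end{theorem}

The upper bounds are Corollary~\ref{cor:tri} and Theorem~\ref{thm:rect}. The lower bounds are
Corollary~\ref{cor:lower}. One elementary lemma handles the optimization of rates. Put
\[
 v(k)=\frac kn+xk^2,\qquad
 k_\beta=\Bigl\lfloor d\wedge n^{\frac1{\beta+1}}\wedge x^{-\frac1{\beta+2}}\Bigr\rfloor\ge1 .
\]

\begin{lemma}[Rates]\label{lem:rates}
Fix $\beta>0$.
\begin{enumerate}
\item[(a)] $1/n\le v(k_\beta)\le\cR_\beta$. If $k_\beta<d$, then $k_\beta^{-\beta}\lesssim\cR_\beta$.
\item[(b)] The maxima of $k^{-\beta}\wedge(k/n)$ and of $k^{-\beta}\wedge xk^2$ over integers
 $1\le k\le d/4$ are at least constant multiples of the first and second summands of $\cR_\beta$,
 respectively.
\item[(c)] $\cR_{2\alpha+1}\lesssim\cR_{\op}$. Also $\min(h^{-2\alpha}/r,\,xhr)\lesssim\cQ$ for
 every integer $h\le d$ and every real $r\in[1,h]$.
\end{enumerate}
\end{lemma}

\section{DP Estimators and Upper Bounds}\label{sec:upper}

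\subsection{Basic Privacy Mechanisms}\label{sec:mech}

We use three standard facts \cite{BS,MT}.
\begin{enumerate}
\item[(P1)] Budgets add under adaptive composition, and post-processing costs nothing.
\item[(P2)] Adding independent $N(0,\tau^2)$ noise to the coordinates of a statistic with
 Euclidean sensitivity $\Delta$ is $\Delta^2/(2\tau^2)$-zCDP.
\item[(P3)] Let $g(H)$, for $H$ in a finite set $\cW$, be scores with sensitivity $\Delta$. Drawing
 $H$ with probability proportional to $\exp(\varepsilon g(H)/(2\Delta))$ is
 $\varepsilon^2/2$-zCDP. With probability at least $1-\delta$, the draw satisfies
 $g(H)\ge\max g-(2\Delta/\varepsilon)\log(|\cW|/\delta)$.
\end{enumerate}

\subsection{Dyadic block structure}

For an integer $\ell\ge1$, cut $[d]$ into consecutive intervals $I_{\ell,1},I_{\ell,2},\dots$ of
length $\ell$, where the last may be shorter. The \emph{band} $\cB_\ell$ is the union of the blocks
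$I_{\ell,s}\times I_{\ell,t}$ with $|s-t|\le1$. It contains every $(i,j)$ with $|i-j|\le\ell$.

We have $\cB_\ell\subseteq\cB_{2\ell}$, and $\cB_{2\ell}\setminus\cB_\ell$ is a union of blocks
$I_{\ell,s}\times I_{\ell,t}$ with $|s-t|\in\{2,3\}$. Call these the \emph{outer blocks of scale
$\ell$}. Their two sides have length at most $\ell$ and lie at distance greater than $\ell$. The
outer blocks of scales $\ell=k,2k,4k,\dots<d$ partition $\cB_k^c$, and each row meets at most four
of them per scale.

Blocks with the same value of $s-t$ share no row or column, so the norm of their sum is the largest
of their norms. Hence, for every matrix $E$,
\begin{equation}\label{eq:geom}
 \norm{E[\cB_k]}\le3\max_{|s-t|\le1}\norm{E[I_{k,s}\times I_{k,t}]},\qquad
 \norm{E[\cB_k^c]}\le4\sum_{\ell=k,2k,\dots<d}\ \max_{B\text{ outer of scale }\ell}\norm{E[B]} .
\end{equation}

\subsection{Blockwise Tridiagonal Estimator}

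Fix $\beta>0$ and a large constant $C_1$, and let $k=k_\beta$. Form $\tilde X_i$ by applying
$\chi_{C_1\sqrt k}$ to the part of $X_i$ in each interval $I_{k,s}$. With $G$ a matrix of
independent standard normal entries, put
\[
 \hat\Sigma_\beta=\Bigl(\frac1n\sum_{i=1}^n\tilde X_i\tilde X_i^\top+\tau G\Bigr)[\cB_k],
 \qquad \tau^2=24C_1^4\,xk .
\]

\begin{proposition}\label{prop:tri}
The estimator $\hat\Sigma_\beta$ is $\rho/2$-zCDP. Under \eqref{eq:model},
\[
 \frac1d\,\E\norm{\hat\Sigma_\beta-\Sigma[\cB_k]}_F^2\lesssim\cR_\beta,\qquad
 \E\norm{\hat\Sigma_\beta-\Sigma[\cB_k]}^2\lesssim\Bigl(1+\frac{\log d}k\Bigr)\cR_\beta .
\]
\end{proposition}

\newtheorem{corollary}[theorem]{Corollary}
\begin{corollary}\label{cor:tri}
We have $\Risk_F(\cH_\alpha)\lesssim\cR_{2\alpha+1}$. Under the hypothesis of Theorem~\ref{thm:F},
also $\Risk_{\op}(\cF_\alpha)\lesssim\cR_{2\alpha}$.
\end{corollary}

\subsection{Rectangle Estimator}

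Now let $\Sigma\in\cG_\alpha$ and $k=k_{2\alpha+1}$. It remains to estimate $\Sigma$ outside
$\cB_k$. For each \emph{level} $m\in\{1,2,4,\dots\}$ with $m\le d$, put $h_m=m\vee k$ and
$a_m=Mh_m^{-\alpha}$, and define the tests
\[
 \cW_m=\bigl\{\pm H_{S,T}:\ 1\le|S|\le|T|,\ \ m\le|T|<2m,\ \ \dist(S,T)>h_m\bigr\}.
\]
Levels without tests are discarded, so at most $D=1+\lfloor\log_2d\rfloor$ levels remain. These
tests see only entries with $|i-j|>h_m$, and such entries of $\Sigma$ have absolute row sums at
most $a_m$. The empirical value of a test is
\[
 \hat\mu(H)=\frac1n\sum_{i=1}^n\chi_L(X_i^\top HX_i),\qquad L=K^2\Lambda .
\]
Algorithm~\ref{alg} repeatedly selects a test on which its current guess is poor, and moves the
guess in that direction.

\begin{algorithm}[h]
\caption{Fit at level $m$}\label{alg}
\begin{algorithmic}
\State Set $a=a_m$, \ $N=\bigl\lceil ad/(m\sqrt{xm})\bigr\rceil$, \
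 $\eta=\sqrt{2dm\log(2d)/N}$, \ $\varepsilon=\sqrt{\rho/(DN)}$, \ $\Gamma_0=0$.
\For{$t=1,\dots,N$}
\State Set $A_{t,ij}=a\sinh(\eta\Gamma_{t-1,ij})\big/\sum_{l=1}^d\cosh(\eta\Gamma_{t-1,il})$
 for $i,j\in[d]$.
\State Draw $H_t\in\cW_m$ with probability proportional to
 $\exp\bigl(\varepsilon n\{\hat\mu(H)-\ip{A_t}{H}\}/(4L)\bigr)$.
\State Set $\Gamma_t=\Gamma_{t-1}+H_t$.
\EndFor
\State \textbf{return} $\bar A_m=N^{-1}\sum_{t=1}^NA_t$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:fit}
The matrices $(\bar A_m)_m$ are jointly $\rho/2$-zCDP. There is a constant $C_2$ with the following
property. Under \eqref{eq:model} with $\Sigma\in\cG_\alpha$, with probability at least $1-3D/n^2$,
every level satisfies
\begin{equation}\label{eq:fit}
 \max_{H\in\cW_m}|\ip{\Sigma-\bar A_m}{H}|\le\delta_m,\qquad
 \delta_m^2:=C_2\Lambda^5\Bigl(\frac mn+a_m\sqrt{xm}+xm\Bigr).
\end{equation}
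\end{proposition}

Consider the compact convex set of matrices in $\cG_\alpha$ that satisfy \eqref{eq:fit}, in place
of $\Sigma$, at every level. Let $\hat A$ be its element of least Frobenius norm, or $0$ if the set
is empty. The \emph{rectangle estimator} is
\[
 \hat\Sigma=\hat\Sigma_{2\alpha+1}+\hat A[\cB_k^c].
\]

\begin{theorem}\label{thm:rect}
The rectangle estimator is $\rho$-zCDP. Under \eqref{eq:model} with $\Sigma\in\cG_\alpha$,
\[
 \E\norm{\hat\Sigma-\Sigma}^2\lesssim\Lambda^9\cR_{\op},\qquad
 \frac1d\,\E\norm{\hat\Sigma-\Sigma}_F^2\lesssim\Lambda^8\cR_{2\alpha+1}.
\]
\end{theorem}

\section{Minimax Lower Bounds}\label{sec:lower}

\subsection{A Projected Gaussian Prior}

Fix integers $1\le r\le k\le d/4$. Put $q=\lfloor d/(2k)\rfloor$ and $p=qkr\ge dr/4$. Let the
columns of $U\in\R^{k\times r}$ be the normalized indicators of $r$ disjoint sets of size
$\lfloor k/r\rfloor$. Then $U^\top U=I_r$, and each row of $U$ has at most one nonzero entry, of
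size at most $\sqrt{2r/k}$.

For $\theta=(\theta_1,\dots,\theta_q)\in(\R^{k\times r})^q=\R^p$, let $P_\theta$ be the law of
\begin{equation}\label{eq:reg}
 X=\sqrt\lambda\,(Z_1,Y_1,\dots,Z_q,Y_q,Z_0),\qquad Y_j=\theta_jU^\top Z_j+W_j .
\end{equation}
Here $Z_j,W_j\in\R^k$ and $Z_0\in\R^{d-2qk}$ are independent standard normal vectors, and
$\lambda\in(0,1]$ is a small constant. The score of one observation is
$s=(W_j(U^\top Z_j)^\top)_{j\le q}$. Thus, for every $\theta$,
\begin{equation}\label{eq:score}
 \E_\theta s=0,\qquad \E_\theta ss^\top=I_p .
\end{equation}

\begin{theorem}\label{thm:stein}
Let $\Theta\subset\R^p$ be compact and convex, let $\pi$ be the Euclidean projection onto $\Theta$,
and let $\xi\sim N(0,\sigma^2I_p)$. Suppose that $\E\ip{\pi(\xi)}{\xi}\ge p\sigma^2/2$. Then every
$\rho$-zCDP estimator based on $n$ observations from \eqref{eq:reg} satisfies
\[
 \sup_{\theta\in\Theta}\E_\theta|\hat\theta-\theta|^2\ge
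 \frac1{16}\min\Bigl(p\sigma^2,\frac{p^2}{\kappa^2}\Bigr),\qquad
 \kappa^2=np\wedge(e^{2\rho}-1)n^2 .
\]
\end{theorem}

\subsection{Class-Specific Minimax Lower Bounds}

We take $\Theta$ to be a cube for $\cH_\alpha$ and a product of operator norm balls for
$\cF_\alpha$.

\begin{proposition}\label{prop:lower}
Uniformly over integers $1\le r\le k\le d/4$,
\begin{gather*}
 \Risk_{\op}(\cH_\alpha)\gtrsim\min\Bigl(\frac{k^{-2\alpha}}r,\ \frac kn+xkr\Bigr),\\
 \Risk_F(\cH_\alpha)\gtrsim k^{-2\alpha-1}\wedge v(k),\qquad
 \Risk_F(\cF_\alpha)\gtrsim k^{-2\alpha}\wedge v(k).
\end{gather*}
\end{proposition}

Maximizing the first bound over $(k,r)$ gives $\cQ$. Taking $r=1$ and using
Lemma~\ref{lem:rates}(b) gives the other summand of $\cR_{\op}$. The same lemma optimizes the two
Frobenius bounds. We obtain the following corollary, which with the class inclusion contains every
lower bound in Theorems~\ref{thm:F}--\ref{thm:frob}.

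\begin{corollary}\label{cor:lower}
$\Risk_{\op}(\cH_\alpha)\gtrsim\cR_{\op}$, \ $\Risk_F(\cH_\alpha)\gtrsim\cR_{2\alpha+1}$, and
$\Risk_F(\cF_\alpha)\gtrsim\cR_{2\alpha}$.
\end{corollary}

\section{Discussion}\label{sec:disc}

The proof shows that the two losses over $\cG_\alpha$ need neither different procedures nor
different tuning. It also shows that the private and non-private lower bounds share one hard family.
They differ only in which term of $\kappa$ is smaller.

We have not tried to reduce the powers of $\Lambda$. Like the multiscale procedures of \cite{CL},
the rectangle estimator searches over exponentially many tests. We have treated only the minimax
rates. The adaptive estimators, the precision matrix results and the general van Trees inequality
of \cite{CL} are separate statements, which we neither use nor reprove.

\appendix

\section{Proofs for the Blockwise Tridiagonal Estimator}\label{app:tri}

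\begin{proof}[Proof of Proposition~\ref{prop:tri}]
\emph{Privacy.} The band has at most $6d/k$ blocks, and each block of $\tilde X_i\tilde X_i^\top$
has Frobenius norm at most $C_1^2k$. The squared sensitivity is therefore at most
$24C_1^4dk/n^2=\rho\tau^2$, and (P2) applies.

\emph{Fluctuation.} Fix a block $B=I\times J$ of the band and unit vectors $u,u'$ supported on $I$
and $J$. Radial clipping gives $|u^\top\tilde X_i|\le|u^\top X_i|$, and likewise for $u'$. Put
$Y=\hat\Sigma_\beta-\E\hat\Sigma_\beta$. Then $u^\top Yu'$ is an average of $n$ independent
centered variables with sub-exponential norm $O(1)$, plus an $N(0,\tau^2)$ variable. Bernstein's
inequality, the Gaussian tail bound and a union bound over nets give, for $t\ge0$,
\[
 \Prob\Bigl\{\norm{Y[B]}^2>C\Bigl(\frac{v(k)}k(k+t)+\frac{(k+t)^2}{n^2}\Bigr)\Bigr\}\le4e^{-t}.
\]
Note that $k+\log d\lesssim n$. Integrating the tail, without and with a union bound over the
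blocks, yields
\[
 \E\norm{Y[B]}^2\lesssim v(k),\qquad
 \E\max_B\norm{Y[B]}^2\lesssim\Bigl(1+\frac{\log d}k\Bigr)v(k).
\]

\emph{Clipping bias.} Fix a constant $\gamma\ge1$ with $\gamma d\ge\log n$. By a net argument, a
given interval is clipped with probability at most $2\cdot5^ke^{-C_1^2k/(4K^2)}$. This is at most
$e^{-\gamma k}$ if $C_1$ is large. By Cauchy--Schwarz,
\[
 |u^\top(\E\hat\Sigma_\beta-\Sigma)u'|
 \le\E\bigl[|u^\top X||u'^\top X|\,\mathbf 1\{I\text{ or }J\text{ is clipped}\}\bigr]
 \lesssim e^{-\gamma k/2}.
\]
Now $e^{-\gamma k}\lesssim k^{-\beta}$ always, and $e^{-\gamma k}\le1/n$ if $k=d$. By
Lemma~\ref{lem:rates}(a), both $e^{-\gamma k}$ and $v(k)$ are $O(\cR_\beta)$.

\emph{Aggregation.} The operator bound follows from \eqref{eq:geom}. For the Frobenius bound, sum
$\norm{\cdot}_F^2\le k\norm{\cdot}^2$ over the at most $6d/k$ blocks.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tri}]
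For $\cH_\alpha$, take $\beta=2\alpha+1$. Then
\[
 d^{-1}\norm{\Sigma[\cB_k^c]}_F^2\le2M^2\sum_{j>k}j^{-2\alpha-2}\lesssim k^{-\beta}.
\]
For $\cF_\alpha$, take $\beta=2\alpha$. By \eqref{eq:geom},
\[
 \norm{\Sigma[\cB_k^c]}\le4M\sum_{j\ge0}(2^jk)^{-\alpha}\lesssim k^{-\beta/2}.
\]
In this second case $k\gtrsim\log d$, because each of the three terms defining $k_{2\alpha}$ is
$\gtrsim\log d$; for the last term this is the hypothesis. In both cases $\cB_k^c$ is empty if
$k=d$. Apply Lemma~\ref{lem:rates}(a) and Proposition~\ref{prop:tri}.
\end{proof}

\section{Proofs for the Rectangle Estimator}\label{app:rect}

\subsection{The Fit at One Level}

\begin{proof}[Proof of Proposition~\ref{prop:fit}]
\emph{Privacy.} Given the earlier draws, $A_t$ is fixed and each score has sensitivity $2L/n$. By
(P3), each round costs $\varepsilon^2/2=\rho/(2DN)$. All rounds at all levels together cost at most
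$\rho/2$.

\emph{Regret.} Fix a level $m$. We first show that every sequence $H_1,\dots,H_N\in\cW_m$ satisfies
\begin{equation}\label{eq:regret}
 \frac1N\sum_{t=1}^N\ip{\Sigma-A_t}{H_t}\le a\sqrt{\frac{2d\log(2d)}{mN}} .
\end{equation}
Put $\phi_i(\Gamma)=\log\bigl(d^{-1}\sum_j\cosh(\eta\Gamma_{ij})\bigr)$ and $\Phi=\sum_i\phi_i$, so
that $\Phi(\Gamma_0)=0$. Fix $t$ and $i$, and draw $(\zeta,j)\in\{\pm1\}\times[d]$ with probability
proportional to $\exp(\eta\zeta\Gamma_{t-1,ij})$. The variable $\omega=\zeta H_{t,ij}$ satisfies
\[
 \phi_i(\Gamma_t)-\phi_i(\Gamma_{t-1})=\log\E e^{\eta\omega},\qquad
 a\,\E\omega=\sum_jA_{t,ij}H_{t,ij}.
\]
Write $H_t=\pm H_{S,T}$. Then $\omega=0$ if $i\notin S$, and $\omega^2\le1/(|S|m)$ if $i\in S$.
Applying Hoeffding's lemma and summing over $i$ gives
\[
 \Phi(\Gamma_t)-\Phi(\Gamma_{t-1})\le\frac\eta a\ip{A_t}{H_t}+\frac{\eta^2}{2m}.
\]
In the other direction, $\phi_i(\Gamma_N)\ge\eta\max_j|\Gamma_{N,ij}|-\log(2d)$. The matrix
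$\Gamma_N$ is supported where $|i-j|>h_m$, so the row-tail condition gives
\[
 \Phi(\Gamma_N)\ge\frac\eta a\ip{\Sigma}{\Gamma_N}-d\log(2d).
\]
Hence the left side of \eqref{eq:regret} is at most $ad\log(2d)/(\eta N)+a\eta/(2m)$. For our
choice of $\eta$, this equals the right side.

\emph{Sampling and selection.} There are at most $d^{2m}$ nonempty subsets of $[d]$ with fewer than
$2m$ elements, so $\log|\cW_m|\lesssim m\Lambda$. Also $N\le1+Mn\sqrt{\rho d}\lesssim n^2$.

Each test has the form $uu'^\top$ with unit vectors $u,u'$, so
$\Prob\{|X^\top HX|>y\}\le4e^{-y/K^2}$. Clipping at $L$ therefore moves the mean $\ip\Sigma H$ by
at most $4K^2/n$. By Hoeffding's inequality and a union bound, with probability at least $1-2/n^2$,
\[
 \max_{H\in\cW_m}|\hat\mu(H)-\ip\Sigma H|\le e_1:=C\Lambda^{3/2}\sqrt{m/n}.
\]
Next apply (P3) with $\delta=1/(Nn^2)$ in each round, conditionally on the data and the earlier
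draws. With probability at least $1-1/n^2$, the score of every $H_t$ falls short of the maximum by
at most
\[
 \frac{4L}{n\varepsilon}\log\bigl(|\cW_m|Nn^2\bigr)\le e_2:=C\Lambda^{5/2}m\sqrt{xN/d}.
\]

\emph{Conclusion.} On these two events, for every $H\in\cW_m$ and every $t$,
\[
 \ip{\Sigma-A_t}{H}\le\ip{\Sigma-A_t}{H_t}+2e_1+e_2 .
\]
Average over $t$ and use \eqref{eq:regret}. Since $\cW_m=-\cW_m$, we get
\[
 \max_{H\in\cW_m}\ip{\Sigma-\bar A_m}{H}^2\lesssim
 \Lambda^5\Bigl(\frac mn+\frac{a^2d}{mN}+\frac{xm^2N}d\Bigr).
\]
By the choice of $N$, the middle term is at most $a\sqrt{xm}$. The last term is at most
$a\sqrt{xm}+xm^2/d\le a\sqrt{xm}+xm$. A union bound over the levels completes the proof.
\end{proof}

\subsection{From Rectangles to Norms}

The next lemma is a form of the inequality in \cite{BN}.

\begin{lemma}\label{lem:disc}
For every matrix $E$ and all nonempty $I,J\subseteq[d]$,
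\[
 \norm{E[I\times J]}\le4\log(ed)\max_{S\subseteq I,\,T\subseteq J}|\ip E{H_{S,T}}| .
\]
\end{lemma}

\begin{proof}
Let $u\in\R^I$ be nonnegative with $|u|\le1$. List its coordinates as $u_1\ge u_2\ge\cdots$,
followed by a zero, and let $S_j$ index the $j$ largest. Then
$u=\sum_jc_j\mathbf 1_{S_j}/\sqrt j$ with $c_j=\sqrt j\,(u_j-u_{j+1})\ge0$, and
\[
 \sum_jc_j=\sum_ju_j\bigl(\sqrt j-\sqrt{j-1}\bigr)\le\sum_j\frac{u_j}{\sqrt j}\le\sqrt{\log(ed)} .
\]
Apply this to the positive and negative parts of the two leading singular vectors, and expand the
bilinear form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Privacy follows from (P1). Proposition~\ref{prop:tri} and Lemma~\ref{lem:rates}(c) bound the error
on the band. It remains to bound $E[\cB_k^c]$, where $E=\hat A-\Sigma$. We may assume $k<d$, so
that $k^{-2\alpha-1}+v(k)\lesssim\cR_{2\alpha+1}$.

Both $\hat A$ and $\Sigma$ lie in $\cG_\alpha$. Thus $E[\cB_k^c]$ is symmetric with absolute row
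sums at most $2M$, and its operator norm is at most $2M$. The event that \eqref{eq:fit} fails
therefore adds only $O(D/n^2)=O(1/n)$ to either risk. From now on assume that \eqref{eq:fit} holds,
so that $\hat A$ satisfies the same inequalities.

Let $S\times T$ lie in an outer block of scale $\ell\ge k$, and suppose $|S|\le|T|$. Choose the
level $m$ with $m\le|T|<2m$. Then $h_m\le\ell<\dist(S,T)$, so $H_{S,T}\in\cW_m$. The triangle
inequality and the row-tail condition give
\begin{equation}\label{eq:key}
 |\ip E{H_{S,T}}|\le2\min\Bigl(\delta_m,\ a_m\sqrt{|S|/|T|}\Bigr).
\end{equation}
Both losses follow from this one inequality.

\emph{Frobenius loss.} Take $|S|=1$. If $m\ge k$, use $a_m^2/m\lesssim k^{-2\alpha-1}$. If $m<k$,
use
\[
 \Lambda^{-5}\delta_m^2\lesssim\frac kn+k^{-\alpha}\sqrt{xk}+xk\lesssim v(k)+k^{-2\alpha-1}.
\]
In either case $\ip E{H_{S,T}}^2\lesssim\Lambda^5\cR_{2\alpha+1}$. By Lemma~\ref{lem:disc} with
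$|I|=1$, the part of a row of $E$ inside one outer block has squared norm
$O(\Lambda^7\cR_{2\alpha+1})$. Each row meets $O(\Lambda)$ outer blocks. Hence
$d^{-1}\norm{E[\cB_k^c]}_F^2\lesssim\Lambda^8\cR_{2\alpha+1}$.

\emph{Operator loss.} Write $h=h_m\in[k,d]$ and $b=h^{-\alpha}$. Since
$b^2\wedge xh\le b\sqrt{xh}$, inequality \eqref{eq:key} gives
\[
 \Lambda^{-5}\ip E{H_{S,T}}^2\lesssim\Bigl(b^2\wedge\frac hn\Bigr)+\bigl(b^2\wedge b\sqrt{xh}\bigr).
\]
The first term is at most $n^{-2\alpha/(2\alpha+1)}\wedge d/n$. The second equals $b^2/r$ with
$r=1\vee(b/\sqrt{xh})$, and $b^2/r\le xhr$. If $r\le h$, it is $O(\cQ)$ by
Lemma~\ref{lem:rates}(c). If $r>h$, it is at most
$h^{-2\alpha-1}\le k^{-2\alpha-1}\lesssim\cR_{\op}$.

Thus $\ip E{H_{S,T}}^2\lesssim\Lambda^5\cR_{\op}$. Since $E$ is symmetric, the same bound holds when
$|S|>|T|$. By Lemma~\ref{lem:disc}, every outer block of $E$ has squared norm
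$O(\Lambda^7\cR_{\op})$. The sum in \eqref{eq:geom} has $O(\Lambda)$ terms, so
$\norm{E[\cB_k^c]}^2\lesssim\Lambda^9\cR_{\op}$.
\end{proof}

\section{Proof of the Minimax Lower Bounds}\label{app:lower}

\subsection{Integration by Parts}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
Replacing $\hat\theta$ by $\pi(\hat\theta)$ preserves privacy and does not increase the error on
$\Theta$. We may therefore assume that $\hat\theta$ is bounded. Put
\[
 w^2=\sup_{\theta\in\Theta}\E_\theta|\hat\theta-\theta|^2,\qquad f(\theta)=\E_\theta\hat\theta,
 \qquad e=\hat\theta-\theta .
\]
Let $s_i$ be the score of $X_i$. Differentiating the Gaussian density under the integral shows that
$f$ is continuously differentiable, with Jacobian $f'(\theta)=\sum_i\E_\theta[e\,s_i^\top]$.

\emph{The Jacobian is small.} We claim that, for $\theta\in\Theta$ and every matrix $V$ with
$\norm V\le1$,
\begin{equation}\label{eq:jac}
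 \Tr\bigl(f'(\theta)V\bigr)=\sum_{i=1}^n\E_\theta\ip{Ve}{s_i}\le w\kappa .
\end{equation}
By \eqref{eq:score}, $\E_\theta|\sum_is_i|^2=np$. Cauchy--Schwarz then gives the bound
$w\sqrt{np}$.

For the other bound, fix $i$. Let $e'$ be the error of the estimator when $X_i$ is replaced by an
independent copy. Then $e'$ has the law of $e$ and is independent of $s_i$. By \eqref{eq:score},
\[
 \E\ip{Ve'}{s_i}=0,\qquad \E\ip{Ve'}{s_i}^2=\E|Ve'|^2\le w^2 .
\]
Condition on both datasets, which fixes $s_i$. Privacy at order $\nu=2$ says that the $\chi^2$
divergence of the conditional law of $e$ from that of $e'$ is at most $e^{2\rho}-1$. By
Cauchy--Schwarz, the conditional means of $\ip{Ve}{s_i}$ and $\ip{Ve'}{s_i}$ differ by at most
\[
 \bigl\{(e^{2\rho}-1)\,\E[\ip{Ve'}{s_i}^2\mid\text{both datasets}]\bigr\}^{1/2}.
\]
Taking expectations and using Jensen's inequality gives $\E\ip{Ve}{s_i}\le w\sqrt{e^{2\rho}-1}$.
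Summing over $i$ proves \eqref{eq:jac}.

\emph{Stein's identity.} The projection $\pi$ is $1$-Lipschitz, so $\norm{\pi'}\le1$ almost
everywhere. The map $F=f\circ\pi$ is Lipschitz, with $F'=f'(\pi)\,\pi'$ almost everywhere. By
Stein's identity and \eqref{eq:jac},
\[
 \E\ip{F(\xi)}\xi=\sigma^2\,\E\Tr F'(\xi)\le\sigma^2w\kappa .
\]
Also $|\pi(\xi)-F(\xi)|\le w$, because the bias at a point of $\Theta$ is at most $w$. Therefore
\[
 \frac{p\sigma^2}2\le\E\ip{\pi(\xi)-F(\xi)}\xi+\E\ip{F(\xi)}\xi\le w\sigma\sqrt p+\sigma^2w\kappa .
\]
One of the last two terms is at least $p\sigma^2/4$. Hence $w\ge\frac14\min(\sigma\sqrt p,\,p/\kappa)$.
\end{proof}

\subsection{The Cube and the Ball}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
\emph{Reduction to $\theta$.} Let $\Sigma_\theta$ be the covariance of $P_\theta$. The matrix
$\Sigma_\theta-\lambda I$ is block diagonal, with blocks of size $2k$ equal to
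\begin{equation}\label{eq:blocks}
 \lambda\begin{pmatrix}0&U\theta_j^\top\\ \theta_jU^\top&\theta_j\theta_j^\top\end{pmatrix}.
\end{equation}
In particular, $\Sigma_{\theta,il}=0$ when $|i-l|\ge2k$. If every $\norm{\theta_j}\le1$, then
$\norm{\Sigma_\theta}\le4\lambda$. So \eqref{eq:model} holds once $\lambda$ is small in terms of $K$
and $M_0$.

Given a private estimator $\hat\Sigma$, let $\hat\theta_j$ be $\lambda^{-1}$ times its $(Y_j,Z_j)$
block, multiplied on the right by $U$. Then $\lambda(\hat\theta_j-\theta_j)$ is the corresponding
block of $\hat\Sigma-\Sigma_\theta$ multiplied by $U$. As $U$ has $r$ orthonormal columns,
\[
 \lambda^2|\hat\theta-\theta|^2\le\min\bigl(\norm{\hat\Sigma-\Sigma_\theta}_F^2,\
 qr\norm{\hat\Sigma-\Sigma_\theta}^2\bigr).
\]
Since $p\ge dr/4$ and $e^{2\rho}-1\lesssim\rho$, we have $p/\kappa^2\gtrsim1/n+xr$. Also $qr=p/k$.
Now suppose that $(\Theta,\sigma)$ satisfies the hypothesis of Theorem~\ref{thm:stein}, and that
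$\norm{\theta_j}\le1$ and $\Sigma_\theta\in\cJ$ on $\Theta$. Then
\begin{equation}\label{eq:master}
 \Risk_F(\cJ)\gtrsim r\min\Bigl(\sigma^2,\frac1n+xr\Bigr),\qquad
 \Risk_{\op}(\cJ)\gtrsim k\min\Bigl(\sigma^2,\frac1n+xr\Bigr).
\end{equation}
We apply this twice, with $c=1\wedge(2^{-\alpha-2}M)$.

\emph{The cube.} Take $\sigma=ck^{-\alpha}/\sqrt{kr}$ and $\Theta=[-\sigma,\sigma]^p$. For
$g\sim N(0,1)$,
\[
 \E\ip{\pi(\xi)}\xi=p\sigma^2\,\E[g\chi_1(g)]=p\sigma^2\,\Prob\{|g|\le1\}\ge p\sigma^2/2 .
\]
On $\Theta$ we have $\norm{\theta_j}\le\norm{\theta_j}_F\le1$. The entries of $\theta_jU^\top$ are
at most $\sigma\sqrt{2r/k}=\sqrt2\,ck^{-\alpha-1}$ in absolute value. Those of
$\theta_j\theta_j^\top$ are at most $r\sigma^2\le ck^{-\alpha-1}$. Both bounds are at most
$M(2k)^{-\alpha-1}$, so $\Sigma_\theta\in\cH_\alpha$. Now \eqref{eq:master} gives the operator bound
for $\cH_\alpha$ and, with $r=k$, the Frobenius bound.

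\emph{The ball.} Take $r=k$, $\sigma=ck^{-\alpha}/(24\sqrt k)$ and
$\Theta=\{\theta:\max_j\norm{\theta_j}\le ck^{-\alpha}\}$. By \eqref{eq:blocks},
\[
 \norm{\Sigma_\theta-\lambda I}\le2ck^{-\alpha}\le M(2k)^{-\alpha}.
\]
This bounds every block at distance less than $2k$ from the diagonal, and the remaining blocks
vanish. Hence $\Sigma_\theta\in\cF_\alpha$.

The projection acts separately on each $\xi_j=\sigma G$, where $G$ is a $k\times k$ standard
Gaussian matrix. The ball contains $0$, so $\ip{\pi(\xi)_j}{\xi_j}\ge0$. This inner product equals
$\sigma^2\norm G_F^2$ whenever $\norm G\le24\sqrt k$. By Markov's inequality, that event fails with
probability at most $1/12$. Since $\E\norm G_F^4\le3k^4$, Cauchy--Schwarz gives
\[
 \E\ip{\pi(\xi)_j}{\xi_j}\ge\sigma^2\bigl(k^2-\sqrt{3k^4/12}\bigr)=\sigma^2k^2/2 .
\]
Summing over $j$ verifies the hypothesis of Theorem~\ref{thm:stein}. Then \eqref{eq:master} gives
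the bound for $\cF_\alpha$.
\end{proof}

\section{Auxiliary Results}\label{app:aux}

\subsection{Rate Calculations}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
Put $y_1=n^{1/(\beta+1)}$ and $y_2=x^{-1/(\beta+2)}$. The two summands of $\cR_\beta$ are
$(d\wedge y_1)/n$ and $x(d\wedge y_2)^2$. Moreover, $y_1^{-\beta}=y_1/n$ and $y_2^{-\beta}=xy_2^2$.

(a) The bounds on $v(k_\beta)$ are immediate. If $k_\beta<d$, then $k_\beta=\lfloor y_i\rfloor\ge
y_i/2$ for some $i$ with $y_i<d$. In that case $y_i^{-\beta}$ is the $i$th summand.

(b) For the $i$th summand, take $k=\lfloor(d/4)\wedge y_i\rfloor\ge(d\wedge y_i)/8$.

(c) The first summand of $\cR_{2\alpha+1}$ is at most that of $\cR_{\op}$. The second is $O(\cQ)$,
by (b) and the choice $r=k$ in $\cQ$. For the last claim, use the admissible pair
$h'=h\wedge\lfloor d/4\rfloor\in[h/8,h]$ and $r'=\lfloor r\rfloor\wedge h'\in[r/8,r]$.
\end{proof}

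\subsection{Probability Tools}

The first four facts can be found in \cite{Ver} and \cite{Hoe}, and the last in \cite{Stein}.
\begin{enumerate}
\item \emph{Hoeffding.} If $|\omega|\le b$, then $\log\E e^{\eta\omega}\le\eta\E\omega+\eta^2b^2/2$.
 An average of $n$ independent copies deviates from its mean by more than $b\sqrt{2t/n}$ with
 probability at most $2e^{-t}$.
\item \emph{Bernstein.} A product of two variables with sub-Gaussian norm at most $K$ has
 sub-exponential norm at most $K^2$. An average of $n$ independent copies of this product deviates
 from its mean by more than $CK^2(\sqrt{t/n}+t/n)$ with probability at most $2e^{-t}$.
\item \emph{Nets.} The unit sphere of $\R^k$ has a $1/2$-net with at most $5^k$ points, over which
 $|z|\le2\max_uu^\top z$ for all $z$. It also has a $1/4$-net with at most $9^k$ points, over which
 $\norm A\le2\max_{u,u'}u^\top Au'$ for all $A$.
\item \emph{Gaussian matrices.} A $k\times k$ standard Gaussian matrix satisfies
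 $\E\norm G\le2\sqrt k$.
\item \emph{Stein's identity.} A Lipschitz map $F:\R^p\to\R^p$ is differentiable almost everywhere
 (Rademacher's theorem), and $\E\ip{F(\xi)}\xi=\sigma^2\E\Tr F'(\xi)$ for
 $\xi\sim N(0,\sigma^2I_p)$.
\end{enumerate}

\end{document}
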